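\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\newcommand{\tO}{\widetilde O}
\newcommand{\F}{\mathbb F}
\newcommand{\mypar}[1]{\medskip\noindent{\bfseries #1.}~}

\title{Verifying Graph Connectivity Below the Quadratic Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the annotated streaming model, a verifier with $v$ bits of memory reads a data stream and then an untrusted proof of $h$ bits. For connectivity of general $n$-node graphs, the known schemes with polynomially sublinear memory all have $h\cdot v=\Omega(n^2)$. Thaler proved this tradeoff optimal under XOR edge updates, and Ghosh and Shah did so for support graph turnstile streams. The case of standard dynamic graph streams remained open.

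We show that the quadratic bound is false for standard streams. Connectivity, bipartiteness, and the number of connected components can be verified with a proof of $\tO(n)$ bits and $\tO(n^{4/5})$ bits of memory. To verify that a graph is disconnected, or that it is bipartite, memory $\tO(\sqrt n)$ suffices. No scheme that verifies the edges of a spanning forest can achieve these bounds. Ours instead verifies a decomposition of the graph along a small vertex separator.

The same method gives an online Merlin-Arthur protocol of cost $O(\sqrt{N\log N})$ for set disjointness, improving Chen's $O(\sqrt{N\log N\log\log N})$.
\end{abstract}

\section{Introduction}

In Merlin-Arthur (MA) communication, two players compute a function of their inputs with advice from an untrusted party who sees both. The streaming counterpart is the \emph{annotated streaming} model of Chakrabarti, Cormode, McGregor, and Thaler \cite{CCMT14}. A space-bounded Verifier reads a stream, and an all-powerful Prover then supplies the answer together with a proof. The basic question is how proof length trades off against space. We study it for graph connectivity.

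\subsection{Motivation and Context}

\mypar{The quadratic tradeoff} Without a Prover, connectivity in dynamic streams takes $\widetilde\Theta(n)$ space \cite{AGM12}. With a proof of length $\tO(h)$, where $h\ge n$, the space drops to $\tO(n^2/h)$ \cite{CCMT14}. A near-linear proof thus saves only polylogarithmic factors. For dense graphs, this tradeoff has stood since the model was introduced.

There was good reason to think it optimal. Thaler \cite{Tha16} proved $(h+n)\cdot v=\Omega(n^2)$ for connectivity and bipartiteness when each update toggles an edge. Ghosh and Shah \cite{GS24} traced this bound to their Equals-Index problem. They extended it to \emph{support graph turnstile} (SGT) streams, where an edge is present whenever its frequency is non-zero. Both reductions remove edges without knowing whether they are present, which standard streams do not allow. For standard streams, the lower bound of \cite{CCMT14} is only $h\cdot v=\Omega(n)$. This leaves the following question.

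\begin{center}\it
In standard graph streams, can a near-linear proof make\\ connectivity verifiable in polynomially sublinear space?
\end{center}

\mypar{Why spanning trees do not help} The natural proof of connectivity is a spanning tree. Suppose a scheme lets Prover name a spanning forest and lets Verifier check it, where $h\ge n$. Running $O(h)$ copies of Verifier and trying every proof then finds a spanning forest with error $2^{-n}$ in space $O(hv)$. In dynamic streams that task needs $\Omega(n^2)$ bits \cite{CCMW26}. A positive answer must therefore establish connectivity without exhibiting the edges responsible for it.

\mypar{Basic Terminology} An $[h,v]$-scheme has proof length $\tO(h)$ and Verifier space $\tO(v)$. We also call these its \emph{help} and its \emph{space}. Section~\ref{sec:models} gives the definitions.

\subsection{Our Results and Contributions}

Our main theorem answers the question affirmatively.

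\begin{theorem}\label{thm:main}
Under dynamic graph streams on $n$ nodes, there are $[n,n^{4/5}]$-schemes for connectivity, for bipartiteness, and for counting connected components.
\end{theorem}

The product of the two costs is $\tO(n^{9/5})$, so the lower bounds of \cite{Tha16,GS24} do not extend to standard streams. The theorem also sharpens the separation between dynamic and SGT streams in \cite{GS24}, which relied on huge frequencies. With constant frequencies and help $\tO(n)$, SGT streams already need space $\widetilde\Omega(n)$, while dynamic streams need polynomially less.

For one of the two answers we obtain a stronger and smooth tradeoff.

\begin{theorem}\label{thm:cut}
Let $1\le v\le n$. After a dynamic graph stream, Prover can name a partition of the nodes and certify that no edge joins two different parts, with help $\tO(n+n^2/v^2)$ and space $\tO(v)$. In particular, he can certify that a graph is disconnected, or that it is bipartite, with help $\tO(n)$ and space $\tO(\sqrt n)$.
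\end{theorem}

The original model of \cite{CCMT14} also permits \emph{online} help, which is interleaved with the stream and depends only on the prefix seen so far. This makes the other answer cheap when there are no deletions.

\begin{corollary}\label{cor:ins}
Under insert-only graph streams with online help, connectivity has an $[n+n^2/v^2,v]$-scheme for every $1\le v\le n$. In particular, it has an $[n,\sqrt n]$-scheme.
\end{corollary}

Finally, the idea behind Theorem~\ref{thm:cut} improves the MA complexity of set disjointness.

\begin{theorem}\label{thm:disj}
Set disjointness on a universe of size $N$ has an online MA protocol of total cost $O(\sqrt{N\log N})$.
\end{theorem}

\mypar{What we do not prove} We do not exhibit an explicit function of online MA complexity $\omega(\sqrt N)$, the longstanding problem highlighted in \cite{GS24}. We do not claim that the exponent $4/5$ is optimal, and the sum $h+v$ in Theorem~\ref{thm:main} is still $\tO(n)$. The model does not charge for running time, and one test in Theorem~\ref{thm:main} takes time $2^{O(n^{1/5})}$.

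\subsection{Related Work}

Chakrabarti, Cormode, Goyal, and Thaler \cite{CCGT14} gave cheaper proofs of connectedness for sparse graphs. Ghosh and Shah \cite{GS24} gave an $[n,n]$-scheme for edge connectivity and schemes for vertex connectivity. None of these has $h\cdot v=o(n^2)$ on dense graphs. For disjointness, Klauck \cite{Kla03} proved an $\Omega(\sqrt N)$ lower bound. Aaronson and Wigderson \cite{AW09} gave a protocol of cost $O(\sqrt N\log N)$. Chen \cite{Che20}, building on Rubinstein \cite{Rub18}, reduced it to $O(\sqrt{N\log N\log\log N})$.

Recent work without a Prover also computes components without finding a forest. Parter and Tzalik \cite{PT26} give deterministic connectivity oracles of size $\tO(f^{2/5}n)$ for $f$ edge failures. Holm and Lolck \cite{HL26} beat the naive deterministic distributed sketch. Our Theorem~\ref{thm:cut} is close in spirit to these results.

We borrow several tools. Cancellation of the edges inside a vertex set is due to Ahn, Guha, and McGregor \cite{AGM12}. Hashing a sparse matrix on both sides appears in \cite{DSBN15}, and Chao, Cen, Ma, and Wang \cite{CCMW26} apply it to the matrix of a cut. Lemma~\ref{lem:nsp} adapts the null-space property of expanders from \cite{BGIKS08}. Expander closure comes from proof complexity \cite{AR01}, and peeling by unique neighbors is standard for expander codes \cite{SS96}. Catching few errors by a checksum and many errors by sampling is an idea of Reingold, Rothblum, and Rothblum \cite{RRR16}. Our main technical contributions are the verification of vertex separators in Section~\ref{sec:sep} and the certificate of connectedness in Section~\ref{sec:conn}.

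\subsection{Technical Overview}

\mypar{Empty cuts} Hash the nodes into about $d$ buckets. For buckets $P,Q$ and a set $S$, the difference $e(P\cap S,Q\setminus S)-e(P\setminus S,Q\cap S)$ depends only on how many neighbors each node has in each bucket. There are about $nd$ such counts, so sum-check verifies that all the differences vanish with $h\cdot v\approx nd$. We show that a non-empty cut with vanishing differences has about $d^2$ well-spread edges. This uses the non-negativity of edge multiplicities. Verifier catches such a cut on her own by sampling about $n/d$ nodes. We extend the test to cuts in $G-Z$, for a set $Z$ named only after the stream.

\mypar{Connectedness} Prover names a set $Z$ of $\tO(n^{4/5})$ nodes and splits the remaining nodes into \emph{cells} with no edges between them. Once this is verified, cancellation inside the cells lets Verifier check that contracting them gives a connected graph.

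It remains to show that each cell lies in one component of $G$. Enough edges at low-degree nodes can be certified individually. For high-degree nodes, a private sample shows that all but $O(n^{1/5})$ of them are where Prover claims. The exceptions then rule themselves out: a misplaced high-degree node has many neighbors in its cell, and all of them would be misplaced too. The main work is to show that every connected graph has a decomposition on which these tests succeed.

\subsection{Paper Organization}

Sections~\ref{sec:models} and~\ref{sec:prelim} contain definitions and standard facts. Section~\ref{sec:sep} proves Theorem~\ref{thm:cut} and Corollary~\ref{cor:ins}, Section~\ref{sec:conn} proves Theorem~\ref{thm:main}, and Section~\ref{sec:disj} proves Theorem~\ref{thm:disj}.

\section{Models, Notation, and Terminology}\label{sec:models}

\subsection{Models}

\mypar{Annotated streaming} A \emph{dynamic graph stream} inserts absent edges and deletes present ones. It defines a final simple graph $G$ on $V=[n]$, with adjacency matrix $A$. Verifier reads the stream once, using private randomness. She then reads once a proof that does not depend on this randomness, and either outputs a value or rejects. In a \emph{scheme}, some proof makes her output the correct value with probability at least $2/3$, and no proof makes her output a wrong value with probability above $1/3$. Except in Corollary~\ref{cor:ins}, she keeps only linear sketches of $A$ during the stream, so its length is irrelevant.

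Prover can \emph{certify} a claim if he can make Verifier accept with high probability when it is true, while every proof is rejected with high probability when it is false. Verifier rejects whenever any of her tests fails. In a soundness analysis we may therefore assume that all certified claims are true.

\mypar{Online MA communication} Merlin sends Bob a message depending on both inputs. Alice then tosses private coins and sends Bob one message. On a $1$-input, some message of Merlin makes Bob accept with probability at least $2/3$. On a $0$-input, none makes him accept with probability above $1/3$. The cost is the total length of the two messages.

\subsection{Notation and Terminology}

We assume $n$ is large and write $\ell=\log_2 n$. The notation $\tO$ hides powers of $\ell$, and ``with high probability'' means with probability $1-n^{-\Omega(1)}$. We write $e(u,P)$ for the number of neighbors of $u$ in $P$, and $x_T$ for the restriction of a vector $x$ to $T$. The Laplacian of a graph with edge weights $W$ is given by $(L\varphi)_u=\sum_w W(u,w)(\varphi_u-\varphi_w)$.

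Sketches are kept in a prime field $\F$ with $n^{20}<|\F|<2n^{20}$. Every quantity that we interpret as an integer has absolute value below $|\F|/2$, and Verifier checks the ranges of the integers in the proof.

\section{Preliminaries}\label{sec:prelim}

\begin{fact}[Fingerprinting, \cite{BEGKN94,CCMT14}]\label{fact:book}
Prover can repeat a list of $\tO(n)$ records of $O(\ell)$ bits in any order, and certify that it is the same multiset, with help $\tO(n)$ and space $\tO(1)$.
\end{fact}

By having lists repeated in sorted order, Verifier can join them on a key, and can count or sum the records with a given key. For example, given parent pointers and depths, she can check that each part of a partition of $V$ is spanned by a tree drawn from a list of edges. We use such bookkeeping freely.

\begin{fact}[Sum-check, \cite{AW09,CCMT14}]\label{fact:sum}
Let $x_1,\dots,x_H\in\F^v$ have entries that are fixed linear functions of $A$. Let $a_1,\dots,a_H\in\F^v$ be vectors that Verifier derives from the proof as a sequence of additive updates. For $b\in\{1,2\}$, Prover can list and certify the $H$ values $\sum_j a_{ij}x_{ij}^b$ with help $\tO(H)$ and space $\tO(v)$.
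\end{fact}

Indeed, interpolate $x_i$ and $a_i$ by vector polynomials $x(\cdot)$ and $a(\cdot)$ of degree below $H$. Verifier maintains them at a private random point. Prover sends the values of $\sum_j a_j(\cdot)x_j(\cdot)^b$ at $1,\dots,3H$, and she tests the interpolating polynomial at her point.

\begin{fact}[\cite{AGM12}]\label{fact:agm}
For a fixed $R\subseteq V$, a linear sketch of $\tO(|R|)$ bits yields the connected components of $G[R]$ with high probability.
\end{fact}

\begin{fact}[Tur\'an; Mader \cite{Mad72}]\label{fact:mader}
An $m$-node graph with independence number at most $\alpha$ has average degree at least $m/\alpha-1$. A graph with average degree at least $4t$ has a $t$-vertex-connected subgraph.
\end{fact}

\begin{fact}[\cite{CGGHK17}]\label{fact:sample}
There is a constant $\beta$ such that the following holds. If each node of a $t$-vertex-connected $m$-node graph is kept independently with probability $\rho$, and $t\rho^2\ge\beta\log m$, then the kept nodes induce a connected graph with probability at least $1-m^{-2}$.
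\end{fact}

\begin{fact}[Algebraic-geometry codes, see \cite{Rub18}]\label{fact:ag}
There is a fixed finite field $\mathbb K$ such that for every $m$ there are a systematic linear encoding $E:\mathbb K^m\to\mathbb K^{O(m)}$ and a linear code of constant relative distance containing every coordinatewise product $E(x)\circ E(y)$.
\end{fact}

We also need the standard electrical certificate of connectivity.

\begin{lemma}\label{lem:pot}
Consider a graph on at most $n$ nodes with non-negative integer weights of total at most $n^3$, in which some nodes are \emph{sinks}. Every component contains a sink if and only if some integer vector $\varphi$ with entries in $[0,n^6]$ has $(L\varphi)_u>0$ at every non-sink $u$.
\end{lemma}

\begin{proof}
The entries of $L\varphi$ sum to zero on each component, which proves sufficiency. For necessity, inject one unit of current at each non-sink and ground the sinks. Each edge carries current at most $n$ and has conductance at least $1$, so the potentials lie in $[0,n^2]$. Multiply them by $2n^3$ and round down. Rounding changes each entry of $L\varphi$ by at most $n^3$.
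\end{proof}

\section{Verifying Cuts and Vertex Separators}\label{sec:sep}

\subsection{Basic Tools: Bucket Systems}

Let $d\le k$ be powers of two with $k\le n$, and let $c=\lceil3\ell\rceil$.

\begin{lemma}\label{lem:buckets}
There are $c$ partitions of $V$ into $O(k)$ \emph{fine buckets} of size $O(n/k+\ell)$, with the fine buckets of each partition grouped $k/d$ at a time into \emph{coarse buckets}, such that the following holds. Every $Y\subseteq V$ with $|Y|\le2k$ meets at least $\frac{31}{32}c|Y|$ fine buckets, and every $Y$ with $|Y|\le2d$ meets at least $\frac{31}{32}c|Y|$ coarse buckets. Buckets of different partitions count as different.
\end{lemma}

\begin{proof}
In each partition, send every node to one of $Bk$ fine buckets at random, where $B=2^{65}$. Fix $Y$ of size $y$ and expose its $cy$ choices in turn. In both the fine and the coarse case, each choice repeats a bucket with probability at most $2/B$. So more than $cy/32$ repeats occur with probability at most $2^{cy}(2/B)^{cy/32}=2^{-cy}\le n^{-3y}$. Take a union bound over $Y$. The bucket sizes follow from a Chernoff bound.
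\end{proof}

We fix such a system as part of Verifier's program. The proof needs only $O(k+\ell)$-wise independence, so the system has a description of $\tO(k)$ bits. This fits within her space in Theorem~\ref{thm:main}, and in Theorem~\ref{thm:cut} when $v\ge\sqrt n$.

A bucket holding $j\ge2$ elements of $Y$ accounts for $j-1\ge j/2$ repeats. Hence, for either type of bucket and within the corresponding size limit,
\begin{equation}\label{eq:alone}
\#\{(y,i)\in Y\times[c]: y\text{ shares its $i$th bucket with another element of }Y\}\le c|Y|/16.
\end{equation}

Given $Z\subseteq V$, call a fine bucket \emph{clean} if it is disjoint from $Z$. Let $g(u)$ be the number of clean buckets containing $u$, so that $g$ vanishes on $Z$. Call $Z$ \emph{closed} if $g(u)\ge3c/4$ for every $u\notin Z$. To \emph{close} $Z$ is to add violating nodes one at a time until none remains.

\begin{lemma}\label{lem:closure}
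Start with $Z=\emptyset$, and add at most $t$ nodes of our choice, where $1\le t\le k$, closing $Z$ whenever we wish. Then $|Z|<2t$ throughout.
\end{lemma}

\begin{proof}
Suppose $|Z|$ reaches $2t$. At least $t$ of its nodes were added by closing, and each brought fewer than $3c/4$ new buckets. So $Z$ meets at most $\frac78c|Z|$ fine buckets, contradicting Lemma~\ref{lem:buckets}.
\end{proof}

\begin{lemma}\label{lem:nsp}
Let $Z$ be closed. Suppose $x\in\mathbb R^V$ vanishes on $Z$ and sums to zero on every clean bucket. Then $\|x_T\|_1\le\|x\|_1/11$ whenever $|T|\le k$. In particular, if $x$ has at most $k$ non-zero entries, then $x=0$.
\end{lemma}

\begin{proof}
Sort the nodes by decreasing $|x_u|$ and cut the list into blocks $T_0,T_1,\dots$ of size $k$, the last possibly shorter. It suffices to treat $T=T_0$. For $u\in T$, let $r_u$ be the number of its fine buckets that contain an earlier node. By expansion, the first $j$ values $r_u$ sum to at most $cj/32$. Summation by parts gives $\sum_{u\in T}r_u|x_u|\le\frac c{32}\|x_T\|_1$.

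In each clean bucket meeting $T$, the absolute value of the first entry is at most the sum of the absolute values of the others. Sum this inequality over those buckets. The first entries contribute at least $(\frac34-\frac1{32})c\|x_T\|_1$. The other entries from $T$ contribute at most $\frac c{32}\|x_T\|_1$.

For $i\ge1$, expansion of $T\cup T_i$ shows that $T_i$ has at most $ck/16$ incidences with buckets meeting $T$. Its entries are at most $\|x_{T_{i-1}}\|_1/k$ in absolute value. So the nodes outside $T$ contribute at most $\frac c{16}\|x\|_1$. Altogether, $\frac{11}{16}\|x_T\|_1\le\frac1{16}\|x\|_1$.
\end{proof}

\subsection{The Syndrome of a Cut}

Fix a closed set $Z$ and $\sigma\in\{0,1\}^V$. Let $J$ be the set of edges $uw$ of $G-Z$ with $\sigma_u\ne\sigma_w$, and put $X(u,w)=A(u,w)(\sigma_u-\sigma_w)$. For a coarse bucket $Q$, let $Q^\circ$ be the union of the clean buckets among the $k/d$ fine buckets that form it. The \emph{syndrome} consists of the numbers
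\[
\mu(P,Q)=\sum_{u\in P}\sum_{w\in Q^\circ}X(u,w)\qquad(P\text{ clean},\ Q\text{ coarse}).
\]
It is zero if $J$ is empty. The next lemma is a partial converse.

\begin{lemma}\label{lem:syndrome}
If the syndrome is zero and $J\neq\emptyset$, then $J$ has a subgraph with maximum degree at most $d$ and more than $kd/20$ edges.
\end{lemma}

\begin{proof}
Degrees in this proof refer to $J$. Let $M=2|J|$ be their sum.

\emph{Step 1: the degrees are spread out.} Let $x_u=\sum_wg(w)X(u,w)$ for $u\notin Z$, and $x_u=0$ on $Z$. For clean $P$ we have $\sum_{u\in P}x_u=\sum_Q\mu(P,Q)=0$. The non-zero terms of $x_u$ all have the same sign, so $\frac34c\deg(u)\le|x_u|\le c\deg(u)$. By Lemma~\ref{lem:nsp},
\begin{equation}\label{eq:spread}
\text{any $k$ nodes have total degree at most }\tfrac4{33}M\le M/8.
\end{equation}

\emph{Step 2: $M>kd/5$.} Suppose not. The set $U_0$ of nodes of degree above $d$ then has size at most $k$. Call a coarse bucket \emph{heavy} if its nodes have total degree above $k$. There are at most $cM/k\le cd/5$ heavy buckets. Let $U_1$ be the set of nodes in more than $c/4$ heavy buckets. Any $d$ nodes of $U_1$ would meet at most $cd/5+3cd/4<\frac{31}{32}cd$ coarse buckets. Hence $|U_1|<d\le k$.

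There are $cM$ triples $(u,w,i)$ with $uw\in J$ and $i\in[c]$. Discard a triple in any of the following cases.
\begin{itemize}[nosep]
\item $u\in U_0$. By \eqref{eq:spread}, this discards at most $cM/8$ triples.
\item $u\notin U_0$, and the $i$th coarse bucket of $w$ contains another $J$-neighbor of $u$. By \eqref{eq:alone}, this discards at most $cM/16$.
\item The $i$th coarse bucket of $w$ is heavy. This discards at most $cM/8$ triples with $w\in U_1$, and at most $cM/4$ others.
\item The $i$th fine bucket of $w$ is not clean. This discards at most $cM/4$.
\end{itemize}
The total is at most $\frac{13}{16}cM$, so some triple $(u,w,i)$ survives. Let $Q$ be the $i$th coarse bucket of $w$. Define $y_{u'}=\sum_{w'\in Q^\circ}X(u',w')$ for $u'\notin Z$, and $y=0$ on $Z$. Then $y_u=\pm1$. The vector $y$ has at most $k$ non-zero entries because $Q$ is not heavy, and it sums to $\mu(P,Q)=0$ on each clean $P$. This contradicts Lemma~\ref{lem:nsp}.

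\emph{Step 3: extracting the subgraph.} Let $J'\subseteq J$ be maximal subject to having maximum degree at most $d$. Suppose $|J'|\le kd/20$. Then at most $k$ nodes have degree $d$ in $J'$, and they cover $J\setminus J'$. By \eqref{eq:spread}, $|J'|\ge M/2-M/8>3kd/40$, a contradiction.
\end{proof}

\subsection{The Separator Scheme}

\begin{lemma}\label{lem:sep}
Prover can name a closed set $Z$ with $|Z|\le k$ and a partition of $V\setminus Z$, and certify that no edge joins two different parts, with help $\tO(n+kd)$ and space $\tO(n/d+|Z|)$.
\end{lemma}

\begin{proof}
Verifier stores $Z$ and checks that it is closed. By treating each bit of the part labels separately, it suffices to certify that $J=\emptyset$ for one vector $\sigma$. She runs two tests.

\emph{Syndrome test.} We have
\[
\mu(P,Q)=\sum_{u\in P}\sigma_u\sum_{P'}e(u,P')-\sum_{w\in Q^\circ}\sigma_w\,e(w,P),
\]
where $P'$ ranges over the clean fine buckets forming $Q$. To each pair of a fine bucket $P$ and a coarse bucket $Q$, associate the vector of all counts $e(u,P')$ with $u\in P$ and $P'$ forming $Q$, followed by all counts $e(w,P)$ with $w\in Q$. These $\tO(kd)$ vectors have length $\tO(n/d)$ and do not depend on $Z$ or $\sigma$. Verifier can generate the coefficients as she reads $\sigma$. So Prover can certify that the syndrome is zero by Fact~\ref{fact:sum}.

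\emph{Sampling test.} Before the stream, Verifier draws $\Theta(\ell k/d)$ independent sets $R$, each containing every node independently with probability $\rho=1/(4k)$. Their total size is $\tO(n/d)$ with high probability, and she rejects otherwise. She picks a random $\zeta\in\F$. For each $R$ and each $u\in R$ she maintains
\[
y_u=\sum_{w\in R}A(u,w)\,\operatorname{sgn}(u-w)\,\zeta^{\,n\min(u,w)+\max(u,w)}.
\]
For each $R$ disjoint from $Z$, she checks that $\sum_{u\in R}\sigma_uy_u=0$. As a polynomial in $\zeta$, this sum is non-zero exactly when $R$ contains an edge of $J$.

Both tests pass if $J=\emptyset$. Suppose instead that $J\ne\emptyset$ and the syndrome is zero. Take $\lceil kd/20\rceil$ edges of the subgraph in Lemma~\ref{lem:syndrome}, and let $Y$ be the number of them inside a given $R$. Then $d/(320k)\le\mathbb EY\le1/16$, and
\[
\mathbb EY^2\le\mathbb EY\cdot(1+2d\rho+\mathbb EY)\le2\,\mathbb EY.
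\]
So $\Pr[Y>0]\ge\mathbb EY/2=\Omega(d/k)$. Independently, $R$ avoids $Z$ with probability at least $3/4$. With high probability some $R$ has both properties, and Verifier rejects.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Apply Lemma~\ref{lem:sep} with $Z=\emptyset$ and with $k=d$ the largest power of two not exceeding $n/v$. For bipartiteness, use the double cover, which has the edges $(u,0)(w,1)$ and $(u,1)(w,0)$ for each edge $uw$. A coloring $\chi:V\to\{0,1\}$ is proper exactly when no edge of the cover leaves $\{(u,\chi(u)):u\in V\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ins}]
Prover flags each arriving edge that merges two components, and Verifier fingerprints the flagged edges. If $G$ is connected, he shows by Fact~\ref{fact:book} that they form a spanning tree. Otherwise he uses Theorem~\ref{thm:cut}.
\end{proof}

\section{Verifying Connectedness in Dynamic Graph Streams}\label{sec:conn}

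In this section, $d$ and $k$ are the powers of two with
\[
n^{1/5}\le d<2n^{1/5},\qquad d^4\ell\le k<2d^4\ell,\qquad\text{and we set}\quad a=\frac k{2d},\quad\rho=\frac\ell d.
\]
Thus $kd=\tO(n)$, both $k$ and $n/d$ are $\tO(n^{4/5})$, and $n/k\le d/\ell$. A node is \emph{low} if its degree is at most $k$, and \emph{high} otherwise.

\subsection{The Sketch Table}

Let $\Psi$ be the matrix with rows indexed by $w\in V$ and the following $\tO(k)$ columns: $(\mathbf 1_P(w))_w$ and $(w\cdot\mathbf 1_P(w))_w$ for each fine bucket $P$, and $\psi_j=(w^j)_w$ for $0\le j<k$. The column span contains $g$, for every $Z$, and every polynomial of degree below $k$.

\begin{lemma}\label{lem:table}
Prover can certify each of the following with help $\tO(n)$ and space $\tO(k)$:
\begin{enumerate}[label=(\roman*),nosep]
\item any $\tO(n)$ entries of $A\Psi$ from the bucket columns;
\item the vector $Af$, for a given linear combination $f$ of the columns of $\Psi$;
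\item the vector $b^{\mathsf T}A\Psi$, for a vector $b\in\F^V$ listed in the proof.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) and (ii), apply Fact~\ref{fact:sum} to the $n$ rows of $A\Psi$. In (i), Verifier checks that the squared differences between the claimed and the true entries sum to zero. Expanding the squares gives sums of the permitted form, and the entries are integers in $[0,n^2]$, so no wraparound occurs. For (iii), cut each column of $A\Psi$ into pieces of length $k$ and apply Fact~\ref{fact:sum} to these $\tO(n)$ pieces.
\end{proof}

In particular, Prover can certify all degrees, by taking $f=\psi_0$.

\subsection{Certifying Edges at Low Nodes}

\begin{lemma}\label{lem:peel}
Let $Z$ be closed and let $u$ be low. The neighbors of $u$ outside $Z$ have an order $w_1,w_2,\dots$, the \emph{peeling order}, such that for every $j$, Prover can certify the edges $uw_1,\dots,uw_j$ by revealing $2j$ entries of $A\Psi$. The verification takes space $\tO(k)$ and does not refer to $Z$.
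\end{lemma}

\begin{proof}
Let $Y$ be a non-empty set of at most $k$ nodes outside $Z$. Among its $c|Y|$ incidences with fine buckets, at most $c|Y|/16$ are shared and at most $c|Y|/4$ are not clean. So some node of $Y$ is the only member of $Y$ in some clean bucket. Applying this repeatedly, we order the neighbors so that each $w_i$ lies in a clean bucket $P_i$ containing no later one.

For $i=1,\dots,j$, Prover reveals the number and the sum of the neighbors of $u$ in $P_i$. Verifier subtracts the contribution of those among $w_1,\dots,w_{i-1}$ that lie in $P_i$, and checks that the number $1$ and the sum $w_i$ remain. By induction, passing this check implies that $w_i$ is a new neighbor of $u$.
\end{proof}

We say that such a prefix has \emph{cost} $j$. By Lemma~\ref{lem:table}(i), Prover can afford a total cost of $\tO(n)$.

\begin{lemma}\label{lem:low}
At cost $O(n\ell)$, Prover can certify a set of edges that connects every two adjacent low nodes.
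\end{lemma}

\begin{proof}
Suppose adjacent low nodes $u,w$ lie in different components $U,W$ of the edges chosen so far, with $|U|\le|W|$. Certify the first $2|U|$ edges of the peeling order of $u$ for $Z=\emptyset$, or all its edges if there are fewer. The new component of $u$ contains either $2|U|$ neighbors of $u$ or all of $U\cup W$. So it has at least $2|U|$ nodes. Charge cost $2$ to each node of $U$. Each node is charged at most $\ell$ times.
\end{proof}

\subsection{Contracting the Cells}

\begin{lemma}\label{lem:contract}
Suppose Prover has named a closed set $Z$ with $|Z|\le k$, and a partition of $V\setminus Z$ into \emph{cells} with no edge between different cells. Then he can certify that contracting each cell to a node makes $G$ connected, with help $\tO(n)$ and space $\tO(k)$.
\end{lemma}

\begin{proof}
We first describe two computations.

\emph{(A) Values on $Z$.} Let $f$ be in the column span of $\Psi$, and let $\varphi$ be a vector listed in the proof. Suppose that $y_u=\sum_wA(u,w)f(w)(\varphi_u-\varphi_w)$ vanishes for all $u\notin Z$. For $0\le j<k$,
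\[
\sum_{z\in Z}z^jy_z=\sum_{u\in V}u^j\varphi_u(Af)_u-\sum_{w\in V}f(w)\varphi_w(A\psi_j)_w.
\]
Verifier obtains all the right-hand sides from one use each of Lemma~\ref{lem:table}(ii) and (iii). Since $|Z|\le k$, these Vandermonde equations determine $y$. So she can check values of $y$ claimed by Prover.

\emph{(B) Values on cells.} For $z\in Z$ and a cell $C$, let $W(z,C)=\sum_{u\in C}A(z,u)g(u)$. For a polynomial $f$ of degree below $k$,
\[
\sum_{u\in C}\bigl(g(u)(Af)_u-f(u)(Ag)_u\bigr)=\sum_{z\in Z}W(z,C)f(z).
\]
Indeed, the edges inside $C$ cancel, all other edges at $C$ end in $Z$, and $g$ vanishes on $Z$. Verifier obtains the left-hand sides for all cells from two uses of Lemma~\ref{lem:table}(ii).

Let $B$ be the bipartite graph between $Z$ and the cells with weights $W$. As $Z$ is closed, $W(z,C)>0$ exactly when $z$ has a neighbor in $C$. Given a vector $\varphi$ on the nodes of $B$, view it as a vector on $V$ that is constant on cells. Computation (A) with $f=g$ gives $L_B\varphi$ on $Z$. Computation (B), with $f=1$ and with $f$ interpolating $\varphi$ on $Z$, gives $L_B\varphi$ on the cells.

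Prover now lists a vector $\lambda$ that numbers the components of $B$, one sink for each value of $\lambda$, and a potential $\varphi$ as in Lemma~\ref{lem:pot}. Verifier checks that $L_B\lambda=0$ and that $L_B\varphi$ is positive at every non-sink. The first check makes $\lambda$ constant on components. The second then makes its level sets exactly the components. Call the corresponding subsets of $V$ \emph{regions}.

Every edge between different regions has both ends in $Z$. So if $\varphi'$ is constant on regions, then $L_G\varphi'$ vanishes outside $Z$, and (A) with $f=1$ gives its values. Summing them over each region gives the Laplacian of the graph with regions contracted, applied to $\varphi'$. Prover certifies that this graph is connected by Lemma~\ref{lem:pot} with one sink.
\end{proof}\subsection{The Connectedness Scheme}

Before the stream, Verifier puts each node in a private set $R$ independently with probability $\rho$. With high probability $|R|=\tO(n^{4/5})$, and she rejects otherwise. She keeps the sketch of $G[R]$ from Fact~\ref{fact:agm}, along with the sketches for Lemmas~\ref{lem:sep} and~\ref{lem:table}.

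\mypar{The proof} Prover certifies the degrees and supplies the following. Verifier checks all the stated conditions.
\begin{enumerate}[label=(P\arabic*)]
\item A partition of $V$ into \emph{atoms}, each spanned by a tree of edges certified by Lemma~\ref{lem:peel}.
\item A closed set $Z$ with $|Z|\le k/2$, and a partition of $V\setminus Z$ into \emph{cells}. He certifies that no edge joins different cells (Lemma~\ref{lem:sep}) and that contracting the cells gives a connected graph (Lemma~\ref{lem:contract}).
\item Disjoint \emph{classes} $V_1,\dots,V_q\subseteq V$, where $q=O(d)$ and each $|V_i|\ge d^3$, and a partition of the classes into \emph{groups}. Classes may meet $Z$.
\item A type for each cell. Either the cell lies within one atom, or it \emph{belongs to a group}. In the second case, each high node of the cell is in a class of that group. Each low node of the cell is either marked \emph{anchored} or \emph{assigned} to a high node in the same cell and atom. Fewer than $a$ nodes are assigned to any one node.
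\end{enumerate}

\mypar{The private tests} The \emph{sample graph} is $G[R]$ with an additional edge between any two nodes of $R$ in the same atom. For a component $K$ of this graph, let $K^+$ be the union of the atoms meeting $K$. Call $K$ \emph{principal} if it contains a node of some class. For $I\subseteq[q]$, write $V_I=\bigcup_{i\in I}V_i$ and $\bar I=[q]\setminus I$. We say that $I$ \emph{splits} a group if the group has classes in both $I$ and $\bar I$. Verifier checks the following.
\begin{enumerate}[label=(T\arabic*)]
\item For every $i$, the set $V_i\cap R$ is non-empty and lies in a single component of the sample graph.
\item For every $I$ that splits a group,
\[
\sum_{K\text{ principal}}\min\bigl(|K^+\cap V_I|,\ |K^+\cap V_{\bar I}|\bigr)>d.
\]
\item Every anchored node lies in $K^+$ for some $K$ that meets a class of its cell's group.
\end{enumerate}

\mypar{Cost} Verifier stores $Z$, the groups, and the labels and components of the nodes of $R$. If (T1) passes, there are at most $q$ principal components. She can then compute the at most $q^2$ numbers $|K^+\cap V_i|$ in one pass over the node labels, and try all sets $I$. Everything else is bookkeeping. The space is $\tO(n^{4/5})$. The help is $\tO(n)$, provided the edges in (P1) have cost $\tO(n)$.

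\subsection{Soundness}

\begin{lemma}\label{lem:sound}
If $G$ is disconnected, every proof is rejected with high probability.
\end{lemma}

\begin{proof}
Split $V$ into two non-empty \emph{sides} with no edge between them. Fix a proof, and assume that (P1)--(P4) hold. Every atom, and hence every set $K^+$, lies on one side. Define the side of a class to be one containing at least half of its nodes, and call its other nodes \emph{strays}.

With high probability, $R$ contains a non-stray node of each class. If there are more than $d$ strays, then $R$ also contains a stray, except with probability $(1-\rho)^d\le1/n$. In that case (T1) fails. So assume there are at most $d$ strays, that $R$ contains a non-stray node of each class, and that all three tests pass. Then each principal component lies on the side of every class that it meets.

Let $I$ index the classes on the first side. For each $K$, one of the sets $K^+\cap V_I$ and $K^+\cap V_{\bar I}$ consists of strays. The sets $K^+$ are disjoint, so the sum in (T2) is at most $d$. Hence $I$ splits no group, and each group has a well-defined side.

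Consider a cell belonging to a group, and call a node of the cell \emph{wrong} if it is not on the group's side. By (T3), no anchored node is wrong. So each wrong node is a high stray or is assigned to one, and there are at most $da=k/2$ wrong nodes. If there is any, then there is a high one. It has more than $k-|Z|\ge k/2$ neighbors outside $Z$. By (P2) they lie in its cell, and they are all wrong. This is a contradiction.

Thus every cell belonging to a group lies on one side, as does every cell within an atom. Contracting the cells leaves the graph disconnected, contrary to (P2).
\end{proof}

\subsection{Completeness}

\begin{lemma}\label{lem:complete}
If $G$ is connected, there is a proof of length $\tO(n)$ that is accepted with high probability.
\end{lemma}

\begin{proof}
We construct the proof in four steps, none of which depends on $R$, and then verify (T2). The atoms will be the components of all the edges certified along the way. We begin with the edges of Lemma~\ref{lem:low}, so every connected set of low nodes lies within one atom.

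\mypar{Step 1: classes} Form a graph $H$ on the high nodes by joining two of them if they have at least $3d$ common neighbors in $G$. Let $\alpha=\lceil2n/k\rceil\le3d/\ell$. If $\alpha$ nodes were independent in $H$, their neighborhoods in $G$ would cover at least $\alpha k-3d\binom\alpha2>n$ nodes. So $H$ has independence number below $\alpha$.

While $m\ge d^4$ high nodes remain, Fact~\ref{fact:mader} gives a $\lfloor m/(5\alpha)\rfloor$-vertex-connected subgraph of $H$ among them. Make its nodes a class and remove them. Each class is $d^3$-vertex-connected in $H$ and takes at least a $1/(5\alpha)$ fraction of the remaining nodes. So $q=O(\alpha\ell)=O(d)$. Put the fewer than $d^4$ leftover high nodes into $Z$, close it, and call the result $Z_0$. From now on, every high node outside $Z$ is in a class.

By Fact~\ref{fact:sample}, with high probability each $V_i\cap R$ is connected in $H$. The ends of a given edge of $H$ have a common neighbor in $R$ except with probability $(1-\rho)^{3d}\le n^{-3}$. Together with a Chernoff bound, this shows that the following event has high probability:
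\[
\mathcal E:\quad\text{(T1) passes, and }|V_i\cap R|>d\text{ for every }i.
\]

\mypar{Step 2: groups} Start with one group. Suppose some $I$ splits a current group, and $G-Z_0$ has fewer than $d^3$ vertex-disjoint paths from $V_I$ to $V_{\bar I}$. By Menger's theorem, fewer than $d^3$ nodes meet all such paths. Add them to $Z$ and refine the groups according to $I$. This happens at most $q$ times. Finally, close $Z$. Two properties now hold, and they persist as $Z$ grows:
\begin{enumerate}[label=(G\arabic*),nosep]
\item no path in $G-Z$ joins high nodes from different groups;
\item if $I$ splits a group, then $G-Z_0$ has $d^3$ vertex-disjoint paths from $V_I$ to $V_{\bar I}$.
\end{enumerate}

\mypar{Step 3: attaching the low nodes} In this step, some low nodes become \emph{frozen}. A \emph{pocket} is a connected component of the graph induced on the low nodes that are neither frozen nor in $Z$. We only freeze whole pockets. Hence every neighbor of a pocket lies in $Z$ or is high.

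Suppose a node $u$ of a pocket $Y$ has a high neighbor outside $Z$. One of the first $|Y|$ nodes in the peeling order of $u$ then lies outside $Y$, and so it is high and outside $Z$. Choose one such node as the \emph{root} of $Y$. Certifying the edge to the root has cost at most $|Y|$.

First certify these root edges for the pockets defined by $Z_0$, with nothing frozen. Then return to the current $Z$ and repeat the following, recomputing pockets and roots each time. If the pockets sharing some root have total size at least $a$, certify their root edges and freeze their union $F$. The set $F$ lies within one atom. By (G1), its high neighbors outside $Z$ all come from one group. Consider the edges between $F$ and these neighbors.
\begin{itemize}[nosep]
\item If they contain a matching of size $d^2$, call $F$ \emph{anchored} to that group.
\item Otherwise, add the endpoints of a maximal matching among them to $Z$, close $Z$, and call $F$ \emph{detached}.
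\end{itemize}
There are at most $n/a\le2d^2/\ell$ repetitions. When they end, certify the root edges of the remaining pockets.

The initial pockets, the frozen sets, and the final pockets each contribute cost at most $n$. In Steps 1--3 we chose $O(d^4)\le k/4$ nodes for $Z$. So $|Z|\le k/2$ by Lemma~\ref{lem:closure}.

\mypar{Step 4: cells} The cell of a group consists of its high nodes outside $Z$, the final pockets rooted at them, and the nodes outside $Z$ of the sets anchored to it. Assign the nodes of each such pocket to its root, and mark the nodes of the anchored sets. The other nodes outside $Z$ lie in detached sets or rootless pockets. Partition them into cells according to their atoms. Condition (P4) holds by construction.

No edge of $G-Z$ joins different cells. For an edge between high nodes, this is (G1). For an edge from a low node to a high node, the low end lies in a rooted pocket or an anchored set, and (G1) applies again. An edge between low nodes lies within a single pocket or frozen set, and hence within a single cell. Since $G$ is connected, (P2) holds.

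For each anchored set, one of its $d^2$ matching edges has both ends in $R$, except with probability $e^{-\ell^2}$. So (T3) passes with high probability.

\mypar{The test (T2)} Fix a set $I$ that splits a group, and take the $d^3$ paths from (G2), directed from $V_I$ to $V_{\bar I}$. Every high node outside $Z_0$ is in a class, so we may shorten the paths until all their inner nodes are low. The inner nodes of a path then lie in one initial pocket, which has a root. Thus they lie in one atom, and this atom contains a node of some class.

Sort the paths into \emph{bundles} according to this atom, putting the single-edge paths in a bundle of their own. Give a bundle of $m$ paths the weight $t=m\rho^2$. The total weight is $d\ell^2$. Call an edge \emph{sampled} if both its ends are in $R$. The paths are vertex-disjoint, so different bundles behave independently. There are two cases.

\emph{Case 1: the bundles of weight at least $1$ have total weight at least $d\ell^2/3$.} In such a bundle, some first edge is sampled with probability at least $1-e^{-t}$, and likewise some last edge. Both events are increasing. By Harris's inequality, they occur together with probability at least $(1-e^{-t})^2$, which is at least $1-e^{-t/2}$ for $t\ge1$. So this happens in some bundle, except with probability $e^{-d\ell^2/6}$. One component of the sample graph then meets both $V_I$ and $V_{\bar I}$. On the event $\mathcal E$, its term in (T2) exceeds $d$.

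\emph{Case 2: otherwise.} The bundles of weight below $1$, excluding the single-edge bundle, then have total weight at least $d\ell^2/3$. For each of them, fix a class node $r$ in its atom. Say that the bundle \emph{succeeds} if $r\in V_I$ and one of its last edges is sampled, or if $r\in V_{\bar I}$ and one of its first edges is sampled. This has probability at least $1-e^{-t}\ge t/2$. By a Chernoff bound, more than $d$ bundles succeed, except with probability $e^{-\Omega(d\ell^2)}$.

On $\mathcal E$, a success places $r$ in a set $K^+$, with $K$ principal, that has more than $d$ nodes from the opposite one of $V_I,V_{\bar I}$. The nodes $r$ are distinct. So each term in (T2) either exceeds $d$ or is at least the number of successes placed in its component. In either event the sum exceeds $d$.

There are only $2^{O(d)}$ sets $I$. By a union bound, (T2) passes with high probability.
\end{proof}

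\subsection{Counting Components and Testing Bipartiteness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Prover names a partition of $V$ into $r$ non-empty parts. By Theorem~\ref{thm:cut}, he certifies that no edge joins different parts, so $G$ has at least $r$ components. He then names one node from each part. Verifier adds a path through these nodes to her linear sketches. Its edges were absent, so the graph remains simple. The new graph is connected exactly when $G$ has $r$ components, and Prover certifies its connectedness by Lemmas~\ref{lem:sound} and~\ref{lem:complete}.

This counts the components and decides connectivity. Finally, $G$ is bipartite exactly when its double cover has twice as many components as $G$ \cite{AGM12}.
\end{proof}

\section{An Online MA Protocol for Disjointness}\label{sec:disj}

\begin{proof}[Proof of Theorem~\ref{thm:disj}]
Alice and Bob hold $x,y\in\{0,1\}^N$. Let $k=\Theta(\sqrt{N/\log N})$ be a power of two. Lemma~\ref{lem:buckets} gives $c=O(\log N)$ partitions of $[N]$, each into $O(k)$ buckets of size $O(N/k)$. For each partition $i$, arrange $x$ as a matrix with one row per bucket, padded with zeros, and let $x^{i,j}$ be its $j$th column. Define $y^{i,j}$ likewise. With $E$ from Fact~\ref{fact:ag}, let
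\[
\tau_i=\sum_jE(x^{i,j})\circ E(y^{i,j}).
\]
This is a codeword of length $O(k)$. Its systematic coordinates are the sizes of the intersection within the buckets, taken in $\mathbb K$.

Merlin sends $\tau_1,\dots,\tau_c$, using $O(k\log N)$ bits. Bob checks that each is a codeword whose systematic coordinates vanish. Alice picks a constant number of random pairs $(i,t)$. For each, she sends the pair and the $O(N/k)$ symbols $E(x^{i,j})_t$, with which Bob checks coordinate $t$ of Merlin's $i$th word. She also sends her bits at $O(N/k)$ pairwise independent random positions, together with their $O(\log N)$-bit seed. Bob rejects if these reveal a common element.

Disjoint inputs are always accepted when Merlin is honest. If the intersection has more than $k$ elements, the random positions hit it with probability at least $2/3$, by Chebyshev's inequality.

Suppose it has between $1$ and $k$ elements. By \eqref{eq:alone}, in at least $15c/16$ of the partitions some bucket contains exactly one of them. For each such $i$, the true $\tau_i$ has a non-zero systematic coordinate. It therefore differs from Merlin's word in a constant fraction of coordinates, and Bob rejects with probability at least $2/3$.

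The total cost is $O(k\log N+N/k)=O(\sqrt{N\log N})$.
\end{proof}

\end{document}
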